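\documentclass[12pt]{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb C}
\newcommand{\Mr}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
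\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\bG}{\overline G}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\git}{/\!\!/}

\title{Non-liftable automorphisms of reductive quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a module over a complex reductive group $G$. G.~W.~Schwarz proved in \cite{S2} that, if $G^0$ is a torus and $V$ is $2$-principal, then every automorphism of $V\git G$ lifts to a polynomial automorphism of $V$ which is equivariant up to an automorphism of $G$. He doubted that this remains true for other groups. We show that it fails for every $G$ whose Lie algebra has a simple ideal not of type $E$, even for automorphisms that have equivariant holomorphic lifts. It also fails for the simultaneous conjugation of $m\geq6$ matrices of any size $n\geq2$. As a consequence, the center of the trace ring $T$ of $m$ generic $n\times n$ matrices has automorphisms that extend to $\Mr_2(T)$ but not to $T$, and $T$ has an invertible bimodule that is not free.
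\end{abstract}

\maketitle

\section{Introduction}

A ring of invariants can have many more automorphisms than those inherited from the ambient polynomial ring. The symmetric polynomials, for instance, form a polynomial ring, and most of its automorphisms move the discriminant hypersurface. For finite groups, reflections are the only source of this phenomenon: in their absence, every automorphism of the quotient comes from the vector space; see \cite[Proposition~2.1]{KR}. For reductive groups of positive dimension, much less is known.

We work over $\C$. Let $G$ be a reductive group, $V$ a $G$-module and
\[
\pi:V\longrightarrow Z=V\git G=\Spec\C[V]^G
\]
the quotient map. A \emph{lift} of $\psi\in\Aut Z$ is a map $\Phi:V\to V$ with $\pi\circ\Phi=\psi\circ\pi$. It is \emph{quasi-equivariant} if there is $\sigma\in\Aut G$ such that
\begin{equation}\label{eq:sigma}
\Phi(gv)=\sigma(g)\Phi(v),\qquad g\in G,\quad v\in V.
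\end{equation}
We call $\psi$ \emph{liftable} if it has a quasi-equivariant polynomial lift, invertible or not. The module $V$ is \emph{$k$-principal} if its principal isotropy groups are finite and the preimage of the principal stratum of $Z$ has a complement of codimension at least $k$. For $k=2$, this generalizes the absence of reflections.

The best known example is the action of $\PGL_n$ on $m$-tuples of $n\times n$ matrices. Reichstein \cite{Re1,Re2} constructed a large family of automorphisms of its quotient and studied those induced by the trace ring of generic matrices. Kuttler and Reichstein \cite{KR} proved that, for $m\geq3$, all automorphisms preserve the Luna strata. Kuttler \cite{Ku} and Schwarz \cite[Theorem~1.16]{S2} then showed that, for a $2$-principal multiple of the adjoint module of a semisimple group, every automorphism of $Z$ has a polynomial lift. More generally, this holds for all $4$-principal modules containing the adjoint module \cite[Theorem~1.13]{S2}. These lifts are not claimed to be quasi-equivariant. In the same cases there are quasi-equivariant biholomorphic lifts \cite{S2,S3}, which are not claimed to be polynomial.

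The problem is whether one lift can have both properties. Schwarz proved that the answer is positive if $G^0$ is a torus and $V$ is $2$-principal \cite[Theorem~1.12]{S2}, and he doubted that this is usually so for other groups \cite[Remark~1.7]{S2}. His examples of non-liftable automorphisms \cite[Remark~1.11]{S2} do not decide the matter. They are graded automorphisms, attached to a few special modules, and they have no holomorphic lift either. To our knowledge, no automorphism of the quotient of a $2$-principal module was known to lift holomorphically without being liftable. Our main result provides such automorphisms for almost all groups.

\medskip
\noindent\textbf{Theorem A.}
\emph{Let $G$ be a complex reductive group whose Lie algebra has a simple ideal not of type $E_6$, $E_7$ or $E_8$. There is a $G$-module $V_0$ with the following property. If $V=V_0\oplus U^r$, where $U$ is any $G$-module and $r\geq2$, then $V\git G$ has an algebraic family of automorphisms $\psi_c$, $c\in\C$, such that $\psi_0=\id$ and $\psi_c\psi_{c'}^{-1}$ is not liftable for $c\neq c'$.}
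\medskip

Thus the automorphisms induced by quasi-equivariant automorphisms of $V$ form a subgroup of uncountable index in $\Aut Z$. The obstruction is purely algebraic. Indeed, suppose that $r\geq4$ and that $U$ contains the adjoint module and a closed orbit with trivial stabilizer. Then $V$ is $4$-principal, so each $\psi_c$ has a polynomial lift and an equivariant biholomorphic lift by \cite[Theorems~1.13 and~3.4]{S2}. Both remarks also apply to matrices, for which we obtain a bound independent of the size.

\medskip
\noindent\textbf{Theorem B.}
\emph{The conclusion of Theorem~A holds for the action of $\PGL_n$ on $V=\Mr_n(\C)^m$ by simultaneous conjugation, for all $n\geq2$ and $m\geq6$.}
\medskip

The proofs rest on an invariant polynomial $t$ with two properties. The generic torsor becomes trivial on the hypersurface $t=0$, and the level sets of $t$ carry many equivariant actions of the additive group. For matrices, $t$ is the determinant of the $2n\times2n$ matrix formed by the first four of them. We construct an equivariant automorphism $\Psi$ of the open set $t\neq0$ which, near $t=0$, has the form
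\[
\Psi(v)=g\cdot\widetilde v,\qquad \widetilde v\equiv v \pmod t,
\]
where $g$ is an element of the group with a pole along $t=0$. Invariants do not detect $g$, so $\Psi$ induces an automorphism of the whole quotient. On the other hand, we show that a quasi-equivariant lift is essentially unique on $t\neq0$. Hence the pole cannot be removed.

Several ingredients have precedents. Equivariant bundles that are holomorphically but not algebraically trivial were discovered by Schwarz \cite{S1}, and Kraft and Schwarz \cite{KS} studied them by gluing along a fiber of an invariant; see also \cite{Kn}. Replacing a variable $z$ by $f+t^Nz$ is a familiar device in the theory of stably polynomial algebras \cite{As}. Our way of clearing denominators in products of elementary matrices goes back to Suslin \cite{Su}.

We also apply the construction to the trace ring $T$ of $m\geq6$ generic $n\times n$ matrices. For $c\neq0$, the automorphism $\psi_c^*$ of its center extends to $\Mr_2(T)$, but it extends to no automorphism or anti-automorphism of $T$. It follows that $T$ has a non-free projective right module $P$ with $\End_T(P)\simeq T$. This cannot happen for the first Weyl algebra, by a theorem of Stafford \cite{St}. Our method leaves open the groups all of whose simple factors are of type $E$, as well as the case of at most five matrices.

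Section~2 collects facts on covariants and proves an approximation result for exponentials. The polynomial $t$ is constructed in Section~3. In Section~4 we define the automorphisms $\psi_c$ and prove Theorems~A and~B. Section~5 deals with the trace ring.

\subsection*{Notations and Conventions}
Reductive groups may be disconnected, and $G^0$ is the identity component of $G$. A $G$-module is a finite-dimensional rational representation. A \emph{covariant} is an equivariant morphism with values in a $G$-module. A group acts on itself and on its quotient groups by left translations, unless conjugation is specified. For a regular function $f$ on $X$, we write $X_f$ for the open set $f\neq0$. We set $\cO=\C[[\tau]]$. For vectors or matrices over $\C((\tau))$, the congruence $x\equiv y\pmod{\tau^k}$ means that $x-y$ has entries in $\tau^k\cO$. References to \cite{KR} and \cite{S2} use the numbering of the arXiv versions.

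\section{Covariants and elementary modules}

In Sections~2--4, $G$ is a reductive group and $H\neq1$ is a connected semisimple normal subgroup with no simple factor of type $E$. We denote by $\fh$ its Lie algebra and by $C$ the kernel of the action of $G$ on $\fh$, and we put
\[
\bG=G/C\subseteq\Aut\fh .
\]
Then $C$ is reductive and commutes with $H$. The group $\bG^0$ is the image of $H$, that is, the adjoint group of $\fh$. Its centralizer in $\bG$ is trivial.

\subsection{Principal points}
A point of a $\bG$-module is \emph{principal} if its orbit is closed and its stabilizer in $\bG$ is trivial. For example, if $q=\dim\fh$, then any basis of $\fh$ is a principal point of $\fh^q$. For $\bG=\PGL_n$, a tuple of matrices generating the algebra $\Mr_n(\C)$ is principal.

\begin{lemma}\label{lem:principal}
Let $X$ and $X'$ be $\bG$-modules.
\begin{enumerate}[\rm (i)]
\item The principal points of $X$ form an open set. It is a union of fibers of the quotient map and a principal $\bG$-bundle over its image.
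\item If $x\in X$ is principal and $x'\in X'$, then there is a covariant $f:X\to X'$ with $f(x)=x'$.
\item If both $X$ and $X'$ have principal points, then the non-principal points of $X\oplus X'$ form a set of codimension at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Luna's slice theorem \cite{Lu}. For (ii), the map $gx\mapsto gx'$ is a covariant on the closed orbit of $x$, and it extends to $X$ by reductivity. The orbit of $(x,x')$ is the graph of this map, so $(x,x')$ is principal. Therefore both coordinates of a non-principal point are non-principal, which gives (iii).
\end{proof}

\begin{lemma}\label{lem:thick}
Let $X$ be an affine $\bG$-scheme of finite type and let $X_0$ be the subscheme defined by a nilpotent stable ideal $J$. Every equivariant morphism $X_0\to\bG$ extends to an equivariant morphism $X\to\bG$.
\end{lemma}

\begin{proof}
We may assume that $J^2=0$. As $\bG$ is smooth, the extensions form a nonempty affine space under the rational representation $\operatorname{Der}(\C[\bG],J)\simeq\fh\otimes J$. The group $\bG$ acts on it compatibly, and it has a fixed point because $\bG$ is linearly reductive.
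\end{proof}

\subsection{Nilpotent covariants}
The next proof is a polynomial version of the fixed point method of \cite{RY}.

\begin{lemma}\label{lem:nilpotent}
Let $X$ be a $\bG$-module. A covariant $\zeta:X\to\fh$ whose values are nilpotent is zero.
\end{lemma}

\begin{proof}
We first find a finite abelian subgroup $S\subseteq\bG^0$ with $\fh^S=0$. It suffices to do so when $\fh$ is simple. For $\mathfrak{sl}_n$, take the subgroup of $\PGL_n$ generated by the cyclic permutation matrix and $\diag(1,\epsilon,\dots,\epsilon^{n-1})$, where $\epsilon$ is a primitive $n$th root of unity. For $\mathfrak{so}_{2n}$, take the image of the diagonal matrices of $\SO_{2n}$ with respect to an orthonormal basis. In types $B$, $C$, $F_4$ and $G_2$, the Weyl group contains $-1$. Let $S$ be generated by a representative of $-1$ and the elements of order two of the maximal torus. Every root is primitive in the root lattice, so the latter elements fix only the Cartan subalgebra, on which $-1$ has no nonzero fixed vector.

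Suppose that $\zeta\neq0$. Choose coordinates on $X$ that are eigenvectors of $S$, and let $e\in\fh$ be the coefficient of the lexicographically largest monomial of $\zeta$. Then $e$ is an eigenvector of $S$. It is nilpotent, since $(\ad\zeta)^q=0$ implies $(\ad e)^q=0$. By the Jacobson--Morozov theorem, $[h,e]=2e$ for some $h\in\fh$. The average of $h$ over $S$ satisfies the same equation, contradicting $\fh^S=0$.
\end{proof}

\subsection{Elementary modules}

\begin{definition}\label{def:elementary}
A $G$-module $U$ is \emph{elementary} if it is equipped with a connected semisimple subgroup $K\subseteq\GL(U)$ and a cocharacter $\lambda$ of $K$ such that:
\begin{enumerate}[\rm (i)]
\item $K$ contains the image of $H$, is normalized by $G$ and is centralized by $C$;
\item $\lambda$ commutes with $G$ and acts nontrivially on each simple ideal of $\fk=\operatorname{Lie}K$.
\end{enumerate}
We write $\fk=\fn^-\oplus\fl\oplus\fn^+$ according to the sign of the weights of $\lambda$.
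\end{definition}

The subspaces $\fn^\pm$ are $\bG$-modules consisting of nilpotent endomorphisms, and $\fh$ maps into $\fl$.

\begin{example}\label{ex:elementary}
The following modules are elementary.
\begin{enumerate}[\rm (i)]
\item A sum $U=U_1\oplus U_2$ of two nonzero $\bG$-modules. Take $K=\SL(U)$ and let $\lambda(z)$ act by $z^{\dim U_2}$ on $U_1$ and by $z^{-\dim U_1}$ on $U_2$.
\item A power $U^r$ of any $G$-module, with $r\geq2$. The centralizer of $C$ in $\GL(U^r)$ is $\prod_i\GL(E_i^r)$, where the $E_i$ are the multiplicity spaces of the $C$-module $U$. Take $K=\prod_i\SL(E_i^r)$ and $\lambda(z)=\diag(z^{r-1},z^{-1},\dots,z^{-1})$.
\item A direct sum of elementary modules, with the product of the groups $K$.
\end{enumerate}
\end{example}

\begin{lemma}\label{lem:commutator}
Let $U$ be elementary. Then $\exp\fn^+$ and $\exp\fn^-$ generate $K$. Moreover, for each nilpotent $e\in\fh$ there is an identity
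\[
\exp(s_1s_2e)=\exp(\nu_1)\cdots\exp(\nu_k)
\]
in $K(\C[s_1,s_2])$, where each $\nu_i$ lies in $\fn^+[s_1,s_2]$ or in $\fn^-[s_1,s_2]$ and has no constant term.
\end{lemma}

\begin{proof}
The subspace $\fn^-+[\fn^+,\fn^-]+\fn^+$ is an ideal of $\fk$ that meets every simple ideal. Hence it equals $\fk$, and the first assertion follows.

Choose a Borel subgroup of the centralizer of $\lambda$ whose Lie algebra contains the image of $e$, and a maximal torus in it. Let $x_\alpha$ denote the root subgroups of $K$. Then $\exp(se)$ is a product of elements $x_\alpha(sf_\alpha(s))$, with $f_\alpha\in\C[s]$ and $\langle\lambda,\alpha\rangle=0$. It is therefore enough to factor $x_\alpha(s_1s_2)$ for such a root $\alpha$. By the first paragraph, $\alpha=\alpha'+\alpha''$ for roots with $\langle\lambda,\alpha'\rangle=-\langle\lambda,\alpha''\rangle>0$. By Chevalley's formula, the commutator of $x_{\alpha'}(s_1)$ and $x_{\alpha''}(s_2)$ is
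\[
\prod_{i,j>0}x_{i\alpha'+j\alpha''}(c_{ij}s_1^is_2^j),\qquad c_{11}\neq0.
\]
Apart from $\alpha$, all roots in this product have $i\neq j$, so they occur in $\fn^+$ or $\fn^-$. We solve for $x_\alpha(c_{11}s_1s_2)$ and rescale $s_1$.
\end{proof}

\subsection{Approximation of exponentials}\label{sub:approx}
Put $A=\C\oplus\fh$, where $\C$ is the trivial module. Let $Y$ be a $\bG$-module such that $A\oplus Y$ has a principal point
\begin{equation}\label{eq:x0}
x_0=(1,e_0,y_0),\qquad e_0\in\fh \text{ nilpotent and nonzero}.
\end{equation}
We denote points of $A\oplus Y$ by $x=(a,y)=(a_0,a_1,y)$, and we set
\[
R=\C[A\oplus Y][a_0^{-1}],\qquad \Gamma=\C^\times\cdot\bG x_0 .
\]
Then $\Gamma$ is closed in $\Spec R$ and isomorphic to $\C^\times\times\bG$. Let $I\subseteq R$ be its ideal. On any $G$-module of dimension at most $p$, the matrix $a_1^p$ has entries in $I$. In particular, $\exp(sa_1)$ is a polynomial in $s$ modulo $I^2$.

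\begin{proposition}\label{prop:approx}
Let $U$ be an elementary module with group $K$. For every sufficiently large integer $\ell$, there is a morphism $\Theta_U:(A\oplus Y)\times\C\to K$ such that
\begin{align}
\Theta_U(gx,s)&=g\,\Theta_U(x,s)\,g^{-1}\quad(g\in G),\qquad \Theta_U(x,0)=1,\label{eq:theta-equiv}\\
\Theta_U(x,s)&\equiv\exp(s\,a_0^{2\ell}a_1)\pmod{I^2R[s]}.\label{eq:theta-cong}
\end{align}
\end{proposition}

\begin{proof}
Let $\overline R=R/I^2$. By Lemma~\ref{lem:thick}, the projection $\Gamma\to\bG$ extends to an equivariant morphism $\gamma:\Spec\overline R\to\bG$. Then
\[
\gamma^{-1}a_1=a_0e_0+\varepsilon,\qquad \varepsilon\in\fh\otimes(I/I^2)^G.
\]
Since the ideal $I/I^2$ has square zero,
\[
\exp(-sa_0e_0)\exp\bigl(s(a_0e_0+\varepsilon)\bigr)
=1+\sum_{k\geq0}\frac{(-a_0)^ks^{k+1}}{(k+1)!}(\ad e_0)^k\varepsilon .
\]
Expand the last sum in a basis $e_1,\dots,e_q$ of $\fh$ formed by nilpotent elements. Using again that $I/I^2$ has square zero, we get
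\[
\exp(s\,\gamma^{-1}a_1)=\prod_{j=0}^q\exp\bigl(sf_j(s)e_j\bigr),\qquad f_j\in\overline R^{\,G}[s].
\]
Now put $s=s_1s_2$, apply Lemma~\ref{lem:commutator} to the $j$th factor with the arguments $s_1$ and $s_2f_j(s_1s_2)$, and conjugate by $\gamma$. The last step makes sense because $C$ centralizes $K$. We obtain
\[
\exp(s_1s_2a_1)=\prod_i\exp\nu_i(s_1,s_2),
\]
where each $\nu_i$ is a polynomial without constant term, with coefficients in $(\fn^+\otimes\overline R)^G$ or in $(\fn^-\otimes\overline R)^G$. By reductivity, $\nu_i$ lifts to a polynomial $\widetilde\nu_i$ of the same kind over $R$. For large $\ell$, the expression $\widetilde\nu_i(a_0^\ell,a_0^\ell s)$ involves no negative power of $a_0$. Therefore
\[
\Theta'(x,s)=\prod_i\exp\widetilde\nu_i(a_0^\ell,a_0^\ell s)
\]
is an equivariant morphism $(A\oplus Y)\times\C\to K$ satisfying \eqref{eq:theta-cong}. We take $\Theta_U(x,s)=\Theta'(x,s)\Theta'(x,0)^{-1}$.
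\end{proof}

\section{Splitting polynomials}

In this section we construct the hypersurface along which our lifts will have a pole.

\subsection{The block determinant}

\begin{definition}\label{def:splitting}
Let $B$ be an elementary module with group $K$, on which $C$ acts trivially. A \emph{splitting polynomial} on $B$ is a nonconstant square-free $t\in\C[B]$, invariant under $G$ and $K$, whose zero set $D$ has the following properties:
\begin{enumerate}[\rm (i)]
\item principal points are dense in $D$;
\item there is an equivariant rational map $\gamma:D\dashrightarrow\bG$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:det}
Let $G=H=\SL_n$, so that $\bG=\PGL_n$. We identify $B=\Mr_n(\C)^4$ with $\Mr_{2n}(\C)$ through
\[
M=\begin{pmatrix}X_1&X_2\\X_3&X_4\end{pmatrix}.
\]
Let $K$ be the image of $\SL_{2n}$ acting by conjugation, and let $\lambda(z)$ be the image of the block scalar matrix $\diag(z,z^{-1})$. We claim that $t=\det M$ is a splitting polynomial.

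The hypersurface $D$ is irreducible, and $(X_1,X_2,0,0)\in D$ is principal if $X_1,X_2$ generate $\Mr_n(\C)$. This gives (i). The kernel of a general $M\in D$ is spanned by a vector $(\kappa,\kappa')\in\C^n\oplus\C^n$. Let $\gamma(M)$ be the class in $\PGL_n$ of the matrix with columns
\[
\kappa,\ X_1\kappa,\ \dots,\ X_1^{n-1}\kappa .
\]
This matrix is invertible for general $M\in D$. Indeed, it is so when $X_1=-X_2$ is the cyclic permutation matrix, $X_3=0$ and $X_4=\diag(0,1,\dots,1)$. As $\gamma$ is equivariant, (ii) holds.
\end{example}

\subsection{Resultants}
For other groups, the determinant is replaced by a resultant on the flag variety of a larger group.

\begin{lemma}\label{lem:overgroup}
There are a connected adjoint group $K_0\supseteq\bG^0$ and a cocharacter $\lambda_0$ of $K_0$ such that:
\begin{enumerate}[\rm (i)]
\item $\lambda_0$ commutes with $\bG^0$ and acts nontrivially on each simple ideal of $\operatorname{Lie}K_0$;
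\item for every field $F\supseteq\C$, the map $H^1(F,\bG^0)\to H^1(F,K_0)$ has trivial kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking products, we may assume that $\bG^0$ is simple. Once $K_0$ and $\lambda_0$ are chosen, the centralizer $L$ of $\lambda_0$ is a Levi factor of a parabolic subgroup $P$. The map $H^1(F,L)\to H^1(F,K_0)$ has trivial kernel, because $L$ is a retract of $P$ and $K_0(F)$ is transitive on $(K_0/P)(F)$. So it suffices to check that $H^1(F,\bG^0)\to H^1(F,L)$ has trivial kernel.

Suppose that $\bG^0$ is $\PGL(E)$, $\operatorname{PSO}(E)$ or $\operatorname{PSp}(E)$. Let $K_0$ be the group of the same kind attached to $E\otimes\C^3$, where $\C^3$ carries a nondegenerate symmetric form preserved by $\lambda_0(z)=\diag(z,1,z^{-1})$. We embed $\bG^0$ by $g\mapsto g\otimes1$. The action on the weight space of weight zero gives a retraction $L\to\bG^0$, and (ii) follows.

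In type $G_2$, we use the pair $(K_0,\lambda_0)$ already found for $\SO_7\supseteq G_2$. The map $H^1(F,G_2)\to H^1(F,\SO_7)$ has trivial kernel, since an octonion algebra with isotropic norm is split \cite[Chapter~1]{SV}.

In type $F_4$, the group $\bG^0$ is the automorphism group of the split Albert algebra $J$. Let $K_0$ be adjoint of type $E_7$, and let $\lambda_0$ define the Tits--Kantor--Koecher grading of its Lie algebra, whose component of degree one is $J$. Then $L$ is the structure group of $J$. The kernel of $H^1(F,\bG^0)\to H^1(F,L)$ consists of the isotopes of $J\otimes F$. These are reduced Albert algebras with split coordinate algebra, hence are split; see \cite[Chapter~5]{SV}.
\end{proof}

\begin{proposition}\label{prop:splitting}
There is a module $B$ with a splitting polynomial.
\end{proposition}

\begin{proof}
Let $K_0$ be as in Lemma~\ref{lem:overgroup}, let $X$ be its variety of Borel subgroups and let $\mathcal L$ be a very ample $K_0$-linearized line bundle on $X$. Put
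\[
B_0=H^0(X,\mathcal L)^{\dim X+1}\oplus(\operatorname{Lie}K_0)^q,\qquad q=\dim\fh .
\]
Let $D_0\subseteq B_0$ be the closed set on which the $\dim X+1$ sections have a common zero. The pairs formed by a point of $B_0$ and such a zero make up a vector bundle over $X$, of total dimension $\dim B_0-1$. As $\mathcal L$ separates points, the pairs admitting a second common zero form a set of smaller dimension. Thus $D_0$ is an irreducible hypersurface, and the common zero defines a $K_0$-equivariant rational map $D_0\dashrightarrow X$. An irreducible equation $t_0$ of $D_0$ is $K_0$-invariant, since $K_0$ has no nontrivial characters.

The second summand of $B_0$ lies in $D_0$ and contains $\fh^q$. Hence a general point of $D_0$ is principal for $\bG^0$, and the generic fiber of $D_0\to D_0\git\bG^0$ is a $\bG^0$-torsor over $F=\C(D_0)^{\bG^0}$. The map to $X$ reduces the induced $K_0$-torsor to a Borel subgroup, so that torsor is trivial by Hilbert's Theorem~90. By Lemma~\ref{lem:overgroup}, the $\bG^0$-torsor is trivial as well. In other words, there is an equivariant rational map $\gamma_0:D_0\dashrightarrow\bG^0$. This completes the proof if $\bG$ is connected.

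In general, choose representatives $g_j$ of $\bG/\bG^0$ and let $B=\bigoplus_jg_jB_0$ be the induced module. It is elementary, with $K=\prod_jg_jK_0g_j^{-1}$ and the cocharacter induced by $\lambda_0$. Set $t(\sum_jg_jb_j)=\prod_jt_0(b_j)$. The components of $t=0$ are permuted simply transitively by $\bG/\bG^0$, so their general points are principal for $\bG$. On the component $t_0(b_j)=0$, we define $\gamma=g_j\gamma_0(b_j)$.
\end{proof}

\subsection{Covariants along the hypersurface}
We keep the notation of Subsection~\ref{sub:approx}.

\begin{lemma}\label{lem:covariant}
Let $t$ be a splitting polynomial on $B$ and let $N\geq1$. There is a covariant
\[
\mathbf x=(\mathbf a,\mathbf y)=(\mathbf a_0,\mathbf a_1,\mathbf y):B\longrightarrow A\oplus Y
\]
such that $\mathbf a_0$ vanishes on no component of $D$ and $f(\mathbf x)\in t^N\C[B][\mathbf a_0^{-1}]$ for all $f\in I$.
\end{lemma}

\begin{proof}
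The map $\gamma$ of Definition~\ref{def:splitting} is defined outside a closed stable subset $D'$ of $D$, and each component of $D$ has a principal point outside $D'$. Invariants separate disjoint closed stable sets. Hence some $h\in\C[B]^G$ vanishes on $D'$ and on no component of $D$. By Lemma~\ref{lem:thick}, $\gamma$ extends equivariantly to $\Spec\C[B_h]/(t^N)$. The covariant $\gamma\cdot x_0$ on this scheme lifts, by reductivity, to a covariant $B_h\to A\oplus Y$ with first coordinate $1$. Let $\mathbf x$ be its product with a large positive power of $h$. Then $\mathbf x$ is polynomial, and it maps $\Spec\C[B_h]/(t^N)$ into $\Gamma$.
\end{proof}

\section{The automorphisms \texorpdfstring{$\psi_c$}{psi}}

In this section we consider a $G$-module
\begin{equation}\label{eq:V}
V=B\oplus A\oplus W,
\end{equation}
where $B$ has a splitting polynomial $t$, $A=\C\oplus\fh$, and $W$ is an elementary module. We assume that $W^C$ has a submodule $Y$ for which a point \eqref{eq:x0} exists, and we fix an equivariant projection $\pr:W\to Y$. We regard $t$ as a function on $V$.

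\subsection{Automorphisms of \texorpdfstring{$V_t$}{the open set}}\label{sub:construction}
We make the following choices, in this order. First, fix a faithful $G$-module containing $V$, and let $p$ be its dimension. Next, choose $\Theta_B$ and $\Theta_W$ as in Proposition~\ref{prop:approx}, with the same $\ell$. Let $d\geq3p$ be an upper bound for their degrees in $s$, and set
\[
N=2d+1 .
\]
Finally, choose $\mathbf x=(\mathbf a,\mathbf y)$ as in Lemma~\ref{lem:covariant} for this $N$.

For $c\in\C$, define three maps $V_t\to V_t$ by
\begin{align*}
\rho(b,z,w)&=\bigl(b,\ \mathbf a(b)+t(b)^Nz,\ \mathbf y(b)+t(b)^Nw\bigr),\\
\beta_c(b,a,w)&=\bigl(\Theta_B(a,\pr w,c/t(b))\,b,\ a,\ w\bigr),\\
\omega_c(b,a,w)&=\bigl(b,\ a,\ \Theta_W(a,\mathbf y(b),c/t(b))\,w\bigr).
\end{align*}
They are equivariant by \eqref{eq:theta-equiv}. They preserve $t$; for $\beta_c$, this holds because $t$ is invariant under the group in which $\Theta_B$ takes its values. The map $\rho$ is clearly invertible on $V_t$, and the inverses of $\beta_c$ and $\omega_c$ are obtained by replacing $\Theta_B$ and $\Theta_W$ by their inverses. Thus
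\[
\Psi_c=\rho^{-1}\circ\omega_c\circ\beta_c\circ\rho
\]
is an equivariant automorphism of $V_t$ that preserves $t$. It depends polynomially on $c$, and $\Psi_0=\id$.

\subsection{Behavior along \texorpdfstring{$t=0$}{t=0}}
A \emph{transversal arc} is a point $v=(b,z,w)\in V(\cO)$ such that $t(b)=\tau$ and $\mathbf a_0(b)\in\cO^\times$. As $t$ is square-free, such arcs pass through a general point of each component of $t=0$. Hence a function in $\C[V_t]$ whose value on every transversal arc lies in $\tau\cO$ belongs to $t\,\C[V]$.

Fix a transversal arc $v$ and write
\[
\rho(v)=(b,a,\eta),\qquad \xi=\tau^{-1}a_0^{2\ell}a_1\in\fh\otimes\C((\tau)).
\]
Then $(a,\pr\eta)\equiv\mathbf x(b)\pmod{\tau^N}$. By Lemma~\ref{lem:covariant}, the elements of $I$ take values in $\tau^N\cO$ at every $\cO$-point congruent to $\mathbf x(b)$ modulo $\tau^N$.

\begin{lemma}\label{lem:g}
The series $g_c=\exp(c\xi)$ converges to an element of $H(\C((\tau)))$, and the following hold.
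\begin{enumerate}[\rm (i)]
\item $g_cg_{c'}=g_{c+c'}$, $g_ca=a$, and the entries of $g_c$ on the chosen faithful module lie in $\tau^{-d}\cO$.
\item If $U=B$ or $U=W$, and $y\equiv\mathbf y(b)\pmod{\tau^N}$, then both $g_c^{-1}\Theta_U(a,y,c/\tau)$ and $\Theta_U(a,y,c/\tau)g_c^{-1}$ are congruent to $1$ modulo $\tau^{N+1}$.
\item Let $k\geq1$ be maximal with $(\ad e_0)^k\neq0$, and let $c\neq0$. On $\fh$, the matrix $\tau^kg_c$ has entries in $\cO$. Its reduction modulo $\tau$ is nonzero and does not depend on $z$ or $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the faithful module, $a_1^p\equiv0\pmod{\tau^N}$. So the entries of $\xi^j$ have order at least $N\lfloor j/p\rfloor-j$. This number tends to infinity, is always at least $-p$, and is at least $2N-3p$ for $j\geq2p$. In particular, the series converges. The equations of $H$ vanish on $\exp(c\xi)$ as formal power series in $c$, and therefore also for $c\in\C$. Since $\xi$ commutes with $a_1$, we obtain (i).

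By \eqref{eq:theta-cong}, the polynomial
\[
\Theta_U(a,y,s)-\sum_{j<2p}\frac{(s\,a_0^{2\ell}a_1)^j}{j!}
\]
has coefficients divisible by $\tau^{2N}$. Its degree in $s$ is at most $d$. Putting $s=c/\tau$ and using the estimate for $j\geq2p$, we find that $\Theta_U(a,y,c/\tau)\equiv g_c\pmod{\tau^{2N-d}}$. Now (ii) follows from (i), because $2N-2d=N+1$.

Finally, $(\ad a_1)^{k+1}\equiv0\pmod{\tau^N}$ and $N\geq2(k+1)$. Thus $(\ad\xi)^j$ has entries in $\cO$ for $j>k$, and on $\fh$ we have
\[
\tau^kg_c\equiv\frac1{k!}\bigl(c\,\mathbf a_0(b)^{2\ell}\ad\mathbf a_1(b)\bigr)^k\pmod\tau .
\]
The reduction of $\mathbf a_1(b)$ is conjugate to a nonzero multiple of $e_0$, which proves (iii).
\end{proof}

\begin{proposition}\label{prop:gauge}
For every transversal arc $v$, we have $\Psi_c(v)=g_c\,\widetilde v_c$, where $\widetilde v_c\in V(\cO)$ and $\widetilde v_c\equiv v\pmod\tau$.
\end{proposition}

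\begin{proof}
Write $g=g_c$. By Lemma~\ref{lem:g}(ii),
\[
\beta_c(b,a,\eta)=(g\widetilde b,\,a,\,\eta),\qquad \widetilde b\equiv b\pmod{\tau^{N+1}}.
\]
Notice that $t(\widetilde b)=t(g\widetilde b)=\tau$. Since $ga=a$ and $\mathbf y(g\widetilde b)=g\,\mathbf y(\widetilde b)$, equation \eqref{eq:theta-equiv} yields
\[
\Theta_W\bigl(a,\mathbf y(g\widetilde b),c/\tau\bigr)=g\,\Theta_W\bigl(a,\mathbf y(\widetilde b),c/\tau\bigr)\,g^{-1}.
\]
Therefore $\omega_c\beta_c\rho(v)=g\cdot(\widetilde b,a,\widetilde\eta)$, where
\[
\widetilde\eta=\Theta_W\bigl(a,\mathbf y(\widetilde b),c/\tau\bigr)g^{-1}\eta\equiv\eta\pmod{\tau^{N+1}},
\]
again by Lemma~\ref{lem:g}(ii). As $\rho^{-1}$ is equivariant, $\Psi_c(v)=g\,\widetilde v_c$ with
\[
\widetilde v_c=\bigl(\widetilde b,\ \tau^{-N}(a-\mathbf a(\widetilde b)),\ \tau^{-N}(\widetilde\eta-\mathbf y(\widetilde b))\bigr).
\]
Modulo $\tau^{N+1}$, we have $a-\mathbf a(\widetilde b)\equiv\tau^Nz$ and $\widetilde\eta-\mathbf y(\widetilde b)\equiv\tau^Nw$. Hence $\widetilde v_c\equiv v\pmod\tau$.
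\end{proof}

\subsection{Descent to the quotient}

\begin{lemma}\label{lem:descent}
Let $t$ be a central regular element of a ring $\Lambda$. Let $\theta$ be an automorphism of $\Lambda[t^{-1}]$ such that $\theta(t)=t$ and $\theta(f)-f\in t\Lambda$ for all $f\in\Lambda$. Then $\theta(\Lambda)=\Lambda$.
\end{lemma}

\begin{proof}
Clearly $\theta(\Lambda)\subseteq\Lambda$. Suppose that $f\in\Lambda$ and $\theta^{-1}(f)=t^{-k}f_1$, with $k>0$ and $f_1\in\Lambda\setminus t\Lambda$. Then $f_1\equiv\theta(f_1)=t^kf\equiv0$ modulo $t\Lambda$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:psi}
The maps $\Psi_c$ induce an algebraic family of automorphisms $\psi_c$ of $V\git G$, with $\psi_0=\id$.
\end{corollary}

\begin{proof}
Let $f\in\C[V]^G$. On every transversal arc, Proposition~\ref{prop:gauge} gives $f(\Psi_c(v))=f(\widetilde v_c)\equiv f(v)\pmod\tau$. Thus $\Psi_c^*f-f\in t\,\C[V]^G$, and Lemma~\ref{lem:descent} applies. Moreover, $\Psi_c^*f$ is a polynomial in $c$ whose values lie in $\C[V]^G$, so its coefficients lie there too.
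\end{proof}

\subsection{Uniqueness of lifts}

\begin{proposition}\label{prop:unique}
Let $X=B\oplus X'$, where $X'$ is a $\bG$-module with a principal point, and let $\pi$ be the quotient map of $X$. Let $\Psi$ be an equivariant automorphism of $X_t$, and let $\Phi:X_t\to X$ be a morphism, quasi-equivariant for $\bG$, with $\pi\circ\Phi=\pi\circ\Psi$. Then $\Phi=u\Psi$ for some $u\in\bG$.
\end{proposition}

\begin{proof}
The automorphism $\Psi$ preserves principal points. By Lemma~\ref{lem:principal}(i), there is a unique morphism $u$ from the principal locus of $X_t$ to $\bG$ such that $\Phi(v)=u(v)\Psi(v)$. Since $\bG$ is affine, $u$ extends to $X_t$ by Lemma~\ref{lem:principal}(iii). If $\sigma$ is as in \eqref{eq:sigma}, then
\begin{equation}\label{eq:u}
u(gv)=\sigma(g)u(v)g^{-1},\qquad g\in\bG .
\end{equation}

\noindent\emph{Claim.} The map $u$ is invariant under every algebraic action $\varphi_s$ of the additive group on $X_t$ that commutes with $\bG$.

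Put $\mu(s,v)=u(v)^{-1}u(\varphi_sv)\in\bG\subseteq\GL(\fh)$. By \eqref{eq:u}, $\mu(s,gv)=g\mu(s,v)g^{-1}$. Hence $\zeta=\mu^{-1}\partial_s\mu$ is a polynomial in $s$ whose coefficients are covariants $X_t\to\ad\fh$. Suppose that it is nonzero, with leading term $\zeta_ks^k$. Write $\partial_s^j\mu=\mu\,\zeta^{[j]}$. Then
\[
\zeta^{[1]}=\zeta,\qquad \zeta^{[j+1]}=\zeta\,\zeta^{[j]}+\partial_s\zeta^{[j]} .
\]
By induction, $\zeta^{[j]}$ has degree at most $jk$, and its coefficient of $s^{jk}$ is $\zeta_k^j$. Since $\mu$ is a polynomial in $s$, we get $\zeta_k^j=0$ for large $j$. After multiplying $\zeta_k$ by a power of $t$, this contradicts Lemma~\ref{lem:nilpotent}. So $\zeta=0$ and $\mu=1$, as claimed.

We apply the claim first to the actions $(b,x)\mapsto(b,x+sf(b))$, where $f:B\to X'$ is a covariant. By Lemma~\ref{lem:principal}(ii), $u(b,x)$ is independent of $x$ when $b$ is principal, and hence for all $b\in B_t$. Next we apply it to
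\[
(b,x)\longmapsto\bigl(\exp(s\nu(x))\,b,\ x\bigr),
\]
where $\nu:X'\to\fn^\pm$ is a covariant and $\fn^\pm$ is attached to $B$. These actions preserve $t$. At a principal point $x$, the value $\nu(x)$ is arbitrary. By Lemma~\ref{lem:commutator}, $u$ is invariant under the group $K$ of $B$, and in particular under $\bG^0$. Now \eqref{eq:u} gives $\sigma(g)=u(v)gu(v)^{-1}$ for all $g\in\bG^0$ and all $v$. As the centralizer of $\bG^0$ is trivial, $u$ is constant.
\end{proof}

\subsection{Proofs of Theorems A and B}

\begin{theorem}\label{thm:main}
Let $V$ be as in \eqref{eq:V}. If $c\neq c'$, then $\psi_c\psi_{c'}^{-1}$ is not liftable.
\end{theorem}

\begin{proof}
Put $\Psi=\Psi_c\Psi_{c'}^{-1}$ and $X=V^C=B\oplus A\oplus W^C$. Being equivariant, all the maps $\Psi_c$ preserve $X_t$. Suppose that $\Phi$ is a polynomial lift of $\psi_c\psi_{c'}^{-1}$ satisfying \eqref{eq:sigma}.

Let $v\in X_t$ be principal. Then $\Psi(v)$ has a closed $G$-orbit with stabilizer $C$, and $\Phi(v)$ lies in the same fiber of $\pi$. By the slice theorem, the stabilizer of $\Phi(v)$ is conjugate to a subgroup of $C$. It contains $\sigma(C)$, and $C$ is normal, so $\sigma(C)\subseteq C$. Hence $\sigma(C)=C$. Thus $\Phi$ maps $X$ into $X$, and its restriction is quasi-equivariant for $\bG$. Invariants on $X$ extend to $V$, so Proposition~\ref{prop:unique} applies with $X'=A\oplus W^C$. It shows that $\Psi|_{X_t}$ extends to an equivariant polynomial map $\Psi':X\to X$.

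Now let $v=(b,z,0)$ be a transversal arc; it lies in $X(\cO)$. By Proposition~\ref{prop:gauge},
\[
g_c\,\widetilde v_c=\Psi'(g_{c'}\widetilde v_{c'})=g_{c'}\Psi'(\widetilde v_{c'}).
\]
Therefore $g_{c-c'}\widetilde v_c\in X(\cO)$. By Lemma~\ref{lem:g}(iii), we can choose $z=(0,z_1)$, with $z_1\in\fh$, so that the reduction of $\tau^kg_{c-c'}$ does not annihilate $z_1$. Since $\widetilde v_c\equiv v\pmod\tau$, the component of $g_{c-c'}\widetilde v_c$ in $A$ then has a pole of order $k\geq1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $\fh$ be the sum of the $G$-conjugates of a simple ideal not of type $E$, and let $H$ be the corresponding connected subgroup. Take $B$ from Proposition~\ref{prop:splitting}, and put $Y=\fh^q$ with $q=\dim\fh$. A basis $y_0$ of $\fh$ and any nonzero nilpotent $e_0$ give a point \eqref{eq:x0}. Set $V_0=B\oplus A\oplus Y$. The module $W=Y\oplus U^r$ is elementary by Example~\ref{ex:elementary}, so $V_0\oplus U^r$ has the form \eqref{eq:V}. Corollary~\ref{cor:psi} and Theorem~\ref{thm:main} give the result.
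\end{proof}

\begin{proof}[Proof of Theorem~B]
Automorphisms of $\PGL_n$ lift to $\SL_n$, so we may take $G=H=\SL_n$. The first four matrices form the module $B$ of Example~\ref{ex:det}, and the fifth gives $A=\C\oplus\mathfrak{sl}_n$. The remaining ones form a reducible $\PGL_n$-module $W$, which is elementary by Example~\ref{ex:elementary}(i). Let $Y\subseteq W$ correspond to the sixth matrix. The matrix unit $e_0=e_{12}$ and the cyclic permutation matrix $y_0$ generate $\Mr_n(\C)$, so $(1,e_0,y_0)$ is principal. Thus $\Mr_n(\C)^m$ has the form \eqref{eq:V}, and we conclude as before.
\end{proof}

\section{The trace ring of generic matrices}

Let $n\geq2$, $m\geq6$, $G=\SL_n$ and $V=\Mr_n(\C)^m$. The trace ring $T$ is generated by the generic matrices $X_1,\dots,X_m$ and the traces of their products. By \cite{Pr}, it is the algebra of all covariants $V\to\Mr_n(\C)$, and these traces generate its center $\C[V]^G$. Consequently, $\Mr_2(T)$ is the algebra of covariants $V\to\End(U)$, where $U=\C^n\oplus\C^n$.

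The module $U$ is elementary by Example~\ref{ex:elementary}(ii). In Subsection~\ref{sub:construction}, we now choose the faithful module so that it contains $U$, and we choose $\ell$ and $d$ large enough for $\Theta_U$ as well. Then Lemma~\ref{lem:g}(ii) also holds for $U$.

\begin{theorem}\label{thm:trace}
Let $c\neq0$. The automorphism $\psi_c^*$ of the center of $T$ extends to an automorphism of $\Mr_2(T)$, but it extends to no automorphism or anti-automorphism of $T$.
\end{theorem}

\begin{proof}
Suppose that an automorphism or anti-automorphism $\varphi$ of $T$ extends $\psi_c^*$. It commutes with the trace, which is the reduced trace of the central simple algebra of fractions of $T$. If $\varphi$ is an automorphism, then $(\varphi(X_1),\dots,\varphi(X_m))$ is an equivariant polynomial lift of $\psi_c$, as one sees on traces of products. If it is an anti-automorphism, then the transposes of the $\varphi(X_i)$ give a lift satisfying \eqref{eq:sigma}, with $\sigma$ the inverse transpose. Both cases contradict Theorem~\ref{thm:main}.

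For $v=(b,z,w)\in V_t$, put
\[
Q(v)=\Theta_U\bigl(\mathbf a(b)+t(b)^Nz,\ \mathbf y(b),\ c/t(b)\bigr).
\]
This is a unit of $\Mr_2(T)[t^{-1}]$. Hence $\theta(f)=Q^{-1}(f\circ\Psi_c)Q$ defines an automorphism of that ring which extends $\psi_c^*$ and fixes $t$. For $f\in\Mr_2(T)$ and a transversal arc $v$, Proposition~\ref{prop:gauge} and Lemma~\ref{lem:g}(ii) give
\[
\theta(f)(v)=\bigl(g_c^{-1}Q(v)\bigr)^{-1}f(\widetilde v_c)\bigl(g_c^{-1}Q(v)\bigr)\equiv f(v)\pmod\tau .
\]
So $\theta(f)-f\in t\Mr_2(T)$, and $\theta$ restricts to an automorphism of $\Mr_2(T)$ by Lemma~\ref{lem:descent}.
\end{proof}

\begin{corollary}\label{cor:picard}
There is a non-free right $T$-module $P$ such that $P\oplus P\simeq T^2$ and $\End_T(P)\simeq T$ as $\C$-algebras. In particular, $T$ has an invertible $\C$-central bimodule that is not induced by an automorphism.
\end{corollary}

\begin{proof}
Let $\theta$ be the automorphism of $\Mr_2(T)$ constructed above, let $f_{ij}$ be the images of the matrix units under $\theta$, and put $P=f_{11}T^2$. Then $\End_T(P)=f_{11}\Mr_2(T)f_{11}\simeq T$. Multiplication by $f_{21}$ maps $P$ isomorphically onto $f_{22}T^2$, so $P\oplus P\simeq T^2$. Thus $P$ is a progenerator, and hence an invertible bimodule.

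Suppose that $P$ is free, necessarily of rank one, with basis $v_1$. We use the standard change of basis, as in the last part of the proof of \cite[Proposition~4.12]{ABBSV}. The matrix $E$ with columns $v_1$ and $f_{21}v_1$ is invertible over $T$, and the automorphism $f\mapsto E^{-1}\theta(f)E$ fixes all matrix units. It therefore preserves their centralizer $T$, and it extends $\psi_c^*$. This contradicts Theorem~\ref{thm:trace}.
\end{proof}

\end{document}
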